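\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\B{\mathbf{B}}
\def\one{\mathbf{1}}
\def\dd{\,\mathrm{d}}
\def\SLLN{\operatorname{SLLN}}

\begin{document}

\title[A short proof of the $(p,q)$-type SLLN]{A Short Proof of the $(p,q)$-type Strong Law of Large Numbers, with a Correction at $p=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Key Words and Phrases:} $(p,q)$-type strong law of large numbers, truncation, Lorentz space, stable type $p$ Banach space.}
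\subjclass[2020]{Primary 60F15; Secondary 60B12, 60G50}

\begin{abstract}
Answering questions of Li, Qi, and Rosalsky, Th\`anh (2020) stated necessary and sufficient conditions for the convergence, almost surely and in mean, of $\sum_n n^{-1}(\|S_n\|/n^{1/p})^q$. Here $S_n$ is a random walk in a Banach space, and $0<q\le p<1$ or $0<q<1\le p<2$. We give a short proof of both directions that uses no earlier result on this series. It consists of an independent-blocks argument and Fubini's theorem applied to two classical bounds for $\P(\|S_n\|>t)$. For $p\ne1$ we obtain the theorem exactly as stated. For $p=1$ the stated conditions are not sufficient, even on the real line. We give a counterexample and prove the correct criterion.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

Let $X,X_1,X_2,\dots$ be independent identically distributed (i.i.d.) random variables with values in a real separable Banach space $\B$, and let $S_n=X_1+\cdots+X_n$. Strong laws of large numbers (SLLN) of Marcinkiewicz--Zygmund type say that $S_n/n^{1/p}\to0$ almost surely (a.s.). Hechner and Heinkel asked when this sequence is a quasimartingale. For centered $X$ this amounts to the convergence of the series in their theorem below. For the notions of stable type and Rademacher type, see \cite[Chapter 9]{LT}.

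\begin{proposition}[Hechner and Heinkel \cite{HH}]
Suppose that $1<p<2$, that $\B$ has stable type $p$, and that $\E X=0$. Then $\sum_n n^{-1-1/p}\,\E\|S_n\|<\infty$ if and only if $\int_0^\infty\P^{1/p}(\|X\|>t)\dd t<\infty$.
\end{proposition}

Li, Qi, and Rosalsky \cite{LQR11,LQR15,LQR16} went on to study the random series
\[
W=\sum_{n=1}^\infty\frac1n\left(\frac{\|S_n\|}{n^{1/p}}\right)^q,\qquad 0<p<2,\ q>0.
\]

\begin{definition}[Li, Qi, and Rosalsky \cite{LQR16}]
The \emph{$(p,q)$-type SLLN} holds for $X$, written $X\in\SLLN(p,q)$, if $W<\infty$ a.s.
\end{definition}

They showed in \cite{LQR15} that, for $q<p$, this property is equivalent to $\E W<\infty$ and implies
\begin{equation}\label{lorentz}
\int_0^\infty\P^{q/p}(\|X\|^q>t)\dd t<\infty.
\end{equation}
In \cite{LQR16} they characterized it for $q\ge1$ and for $p<\min\{1,q\}$. The ranges $0<q\le p<1$ and $0<q<1\le p<2$ were left open and were taken up by Th\`anh \cite{Thanh}. We give a new proof of the main theorem of \cite{Thanh}, corrected at $p=1$. Put
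\[
u_n=\inf\{t:\P(\|X\|>t)<1/n\},\qquad c(t)=\E\big(X\one(\|X\|\le t)\big),
\]
and write $x\wedge y=\min\{x,y\}$. We begin with the real line, where $\|\cdot\|=|\cdot|$.

\begin{theorem}\label{real}
Let $\B=\R$, and let $0<q<p<2$ or $0<q=p<1$. Statements {\rm(i)} and {\rm(ii)} are equivalent:

{\rm(i)} $X\in\SLLN(p,q)$.
\[
\text{{\rm(ii)}}\ \begin{cases}
\eqref{lorentz}\text{ holds} & \text{if } q<p<1,\\[1.5mm]
\E\|X\|^p<\infty\text{ and }\displaystyle\sum_{n=1}^\infty\frac{\E\big(\|X\|^p\one(u_n^p\wedge n<\|X\|^p\le n)\big)}{n}<\infty & \text{if } q=p<1,\\[3mm]
\eqref{lorentz}\text{ holds, }\E X=0,\text{ and }\displaystyle\int_1^\infty\|c(t)\|^q\,\frac{\mathrm{d}t}{t}<\infty & \text{if } q<p=1,\\[3mm]
\eqref{lorentz}\text{ holds and }\E X=0 & \text{if } q<p,\ p>1.
\end{cases}
\]
Statements {\rm(iii)} and {\rm(iv)} are also equivalent:

{\rm(iii)} $\E W<\infty$.
\[
\text{{\rm(iv)}}\ \begin{cases}
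\text{{\rm(ii)} holds} & \text{if } q<p,\\[1mm]
\E\big(\|X\|^p\ln(1+\|X\|)\big)<\infty & \text{if } q=p<1.
\end{cases}
\]
\end{theorem}

The Banach space version has the same proof.

\begin{theorem}\label{banach}
Theorem \ref{real} holds in every real separable Banach space when $p<1$, and in every such space of stable type $p$ when $1\le p<2$.
\end{theorem}

\begin{remark}
(i) For $p\neq1$, these theorems contain Theorems 1.4, 1.5, 1.7 and Corollary 1.8 of \cite{Thanh}. The range $1\le q<p$, due to \cite{HH,LQR16}, is included at no extra cost.

(ii) For $q<p=1$, it is asserted in \cite{Thanh} that \eqref{lorentz} and $\E X=0$ are necessary and sufficient. They are necessary, and they are sufficient when $X$ is symmetric. \emph{In general they are not sufficient}; see Example \ref{ex}. The additional condition on $c(t)$ is the counterpart of the one found for $q\ge1$ in \cite[Theorem 2.3]{LQR16}.
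\end{remark}

The proof in \cite{Thanh} truncates at the quantiles $u_n$ and estimates moments with the Marcus--Pisier inequality \cite{MP}, following \cite{HH,LQR16}. For necessity it relies on \cite{LQR15,LQR16}, and hence on the versions of the L\'evy, Ottaviani, and Hoffmann-J\o rgensen inequalities in \cite{LR}. We estimate probabilities instead. To bound $\P(\|S_n\|>t)$ we truncate at the same level $t$, as in the classical weak law \cite[Section VII.7]{Feller} and in Pruitt's work on the growth of random walks \cite{Pruitt}. We then sum over $n$ before integrating over $t$. The same computation covers every case, and the quantiles appear only when its result is rewritten in the form (ii).

Section \ref{sec:blocks} passes from almost sure convergence to a series of expectations. Section \ref{sec:tails} contains the tail bounds and two calculus lemmas. The theorems and the counterexample are proved in Section \ref{sec:proof}. Section \ref{sec:remarks} recovers the characterization of stable type given in \cite{Thanh}.

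Throughout, $\alpha=q/p\in(0,1]$ and $F(t)=\P(\|X\|>t)$. The letter $C$ denotes constants depending only on $p$, $q$, and $\B$, and $\asymp$ denotes two-sided bounds with such constants.

\section{The $(p,q)$-type SLLN implies summability of truncated moments}\label{sec:blocks}

Set
\[
M=\sum_{n=1}^\infty\frac1n\,\E\left(1\wedge\frac{\|S_n\|^q}{n^{\alpha}}\right).
\]
The next lemma replaces the Hoffmann-J\o rgensen type inequalities of the earlier proofs. The increments $S_{2n}-S_n$ are familiar from Etemadi's criterion for the SLLN \cite{Etemadi}, which is also used in \cite{Thanh}.

\begin{lemma}\label{blocks}
If $W<\infty$ a.s., then $M<\infty$.
\end{lemma}

\begin{proof}
For $k\ge0$, let
\[
V_k=\sum_{2^k\le n<2^{k+1}}\frac1n\left(1\wedge\frac{\|S_{2n}-S_n\|^q}{n^\alpha}\right)\in[0,1].
\]
Since $\|S_{2n}-S_n\|^q\le2^q(\|S_{2n}\|^q+\|S_n\|^q)$, we have $\sum_kV_k\le CW<\infty$ a.s. The variable $V_k$ depends only on the $X_i$ with $2^k<i<2^{k+2}$. Thus the $V_k$ with $k$ even are independent, and so are those with $k$ odd. Letting $k$ run through either class and using $\mathrm e^{-v}\le1-v/2$ on $[0,1]$, we get
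\[
0<\E\exp\Big(-\sum_kV_k\Big)=\prod_k\E\,\mathrm e^{-V_k}\le\exp\Big(-\frac12\sum_k\E V_k\Big).
\]
Hence $\sum_{k\ge0}\E V_k<\infty$. This sum equals $M$, because $S_{2n}-S_n$ has the law of $S_n$.
\end{proof}

\section{Tail estimates and their summation}\label{sec:tails}

We use two standard inequalities for independent $\B$-valued random variables $Y_1,\dots,Y_n$. If they are symmetric, L\'evy's inequality \cite[Proposition 2.3]{LT} gives
\begin{equation}\label{levy}
\P\Big(\max_{i\le n}\|Y_i\|>t\Big)\le2\,\P\Big(\Big\|\sum_{i\le n}Y_i\Big\|>t\Big).
\end{equation}
Under the hypotheses of Theorem \ref{banach}, there is also an $r\in[1,2]$ with $r>p$ such that, for all independent integrable $Y_i$,
\begin{equation}\label{type}
\E\Big\|\sum_{i\le n}(Y_i-\E Y_i)\Big\|^r\le C\sum_{i\le n}\E\|Y_i\|^r.
\end{equation}
For $p<1$ we take $r=1$, and \eqref{type} is the triangle inequality. For $p\ge1$ and $\B=\R$ we take $r=2$, and it is the additivity of variance. In general, a space of stable type $p\in[1,2)$ has Rademacher type $r$ for some $r>p$ \cite{MaureyPisier}, and this gives \eqref{type} \cite{HJP}; see also \cite[Chapter 9]{LT}.

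Fix $\delta\in(0,p)$ with $p+\delta\le r$ and, if $p>1$, with $p-\delta\ge1$. Put
\[
\psi(x)=x^{p-\delta}\wedge x^{p+\delta},\qquad H(t)=\E\,\psi(\|X\|/t).
\]
Both bounds in the following lemma are classical.

\begin{lemma}\label{tails}
There is a constant $K$ such that, for all $n\ge1$ and $t>0$,
\begin{equation}\label{upper}
\P(\|S_n-nc(t)\|>t)\le KnH(t).
\end{equation}
If $F(t)\le1/2$, then also
\begin{equation}\label{lower}
\P(\|S_n\|>t)\ge\tfrac1{16}\big(1\wedge nF(3t)\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply Markov's inequality and \eqref{type} to $Y_i=X_i\one(\|X_i\|\le t)$. The left side of \eqref{upper} is then at most
\[
nF(t)+Cnt^{-r}\E\|Y_1\|^r\le Kn\,\E\big(1\wedge(\|X\|/t)^r\big),
\]
and $1\wedge x^r\le\psi(x)$.

For \eqref{lower}, let $(X_i')$ be an independent copy of $(X_i)$. Then $\P(\|X_i-X_i'\|>2t)\ge F(3t)(1-F(t))\ge F(3t)/2$. By \eqref{levy},
\[
4\,\P(\|S_n\|>t)\ge\P\Big(\max_{i\le n}\|X_i-X_i'\|>2t\Big)\ge1-\mathrm e^{-nF(3t)/2}\ge\tfrac14\big(1\wedge nF(3t)\big).\qedhere
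\]
\end{proof}

Summing such bounds over $n$ produces the function
\[
\phi(x)=\begin{cases}x^\alpha&\text{if }q<p,\\ x\big(1+\ln^+(1/x)\big)&\text{if }q=p,\end{cases}\qquad\phi(0)=0.
\]
It is continuous and increasing, and $\phi(xy)\le\phi(x)\phi(y)$. It is subadditive because $\phi(x)/x$ is nonincreasing. For $q<p$, the next computation is a relative of \cite[Proposition 3]{HH}.

\begin{lemma}\label{sum}
For $s\ge1$ and $x\ge0$,
\[
\sum_{n\ge s}\frac{1\wedge nx}{n^{1+\alpha}}\asymp s^{-\alpha}\phi(1\wedge sx).
\]
\end{lemma}

\begin{proof}
The function $g(y)=y^{-1-\alpha}(1\wedge yx)$ is nonincreasing and satisfies $g(2y)\ge g(y)/4$. So the sum is comparable to
\[
\int_s^\infty g(y)\dd y=s^{-\alpha}\int_1^\infty\frac{1\wedge yz}{y^{1+\alpha}}\dd y,\qquad z=1\wedge sx.
\]
For $z>0$, the last integral equals $z\int_1^{1/z}y^{-\alpha}\dd y+z^\alpha/\alpha\asymp\phi(z)$.
\end{proof}

For measurable $f:(0,\infty)\to[0,\infty]$, define
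\[
I(f)=\int_0^\infty\phi(f(t))\,t^{q-1}\dd t,\qquad J(f)=\int_0^\infty\phi(t^pf(t))\,\frac{\mathrm dt}{t}.
\]
These will govern convergence in mean and almost sure convergence, respectively. They coincide when $q<p$. By the properties of $\phi$, both are monotone and countably subadditive, and for $\lambda,\mu>0$,
\begin{equation}\label{scale}
I\big(\lambda f(\mu\,\cdot)\big)\le\phi(\lambda)\mu^{-q}I(f),\qquad J\big(\lambda f(\mu\,\cdot)\big)\le\phi(\lambda\mu^{-p})J(f).
\end{equation}
The usual dyadic proof of Hardy's inequality now lets us replace $H$ by $F$.

\begin{lemma}\label{hardy}
We have $I(H)\le CI(F)$ and $J(H)\le CJ(F)$.
\end{lemma}

\begin{proof}
If $2^j<x\le2^{j+1}$, then $\psi(x)\le2^{p+\delta}\psi(2^j)$. Therefore
\[
H(t)\le2^{p+\delta}\sum_{j\in\mathbb Z}2^{jp-\delta|j|}F(2^jt).
\]
Use subadditivity, \eqref{scale}, and $\phi(\lambda)\le\lambda^\alpha(1+|\ln\lambda|)$. The $j$th term contributes at most $C(1+|j|)2^{-\alpha\delta|j|}$ times $I(F)$, respectively $J(F)$. These factors are summable over $j$.
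\end{proof}

\section{Proof of the main results}\label{sec:proof}

We first identify the conditions in (ii) and (iv).

\begin{lemma}\label{translate}
If $q<p$, then $I(F)=J(F)$, and this number is finite if and only if \eqref{lorentz} holds. If $q=p$, then $I(F)<\infty$ is equivalent to {\rm(iv)}, and $J(F)<\infty$ is equivalent to {\rm(ii)}.
\end{lemma}

\begin{proof}
The first assertion is a change of variable. Let $q=p$, $\xi=\|X\|^p$, and $G(t)=\P(\xi>t)$. Then
\[
pI(F)=\int_0^\infty G(t)\Big(1+\ln\frac1{G(t)}\Big)\dd t,\qquad pJ(F)=\int_0^\infty G(t)\Big(1+\ln^+\frac1{tG(t)}\Big)\dd t,
\]
where the integrands vanish if $G(t)=0$. Both integrals converge over $(0,1)$. All four conditions imply $\E\xi<\infty$, so we assume this.

From $tG(t)\le\E\xi$ and $\ln(1/(t^2G(t)))\le1/(t^2G(t))$, we get
\[
G(t)\big(\ln t-\ln(1+\E\xi)\big)\le G(t)\ln\frac1{G(t)}\le2G(t)\ln t+t^{-2}.
\]
So $I(F)<\infty$ if and only if $\int_1^\infty G(t)\ln t\dd t<\infty$, which is (iv).

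Next, put $v_n=u_n^p\wedge n$. Integration by parts gives
\[
\E\big(\xi\one(v_n<\xi\le n)\big)=\int_{v_n}^nG(t)\dd t+v_nG(v_n)-nG(n).
\]
For $t\ne u_n^p$, we have $t>u_n^p$ if and only if $G(t)<1/n$. The two boundary terms are summable after division by $n$. Indeed, $v_nG(v_n)/n\le G(n)+u_n^p/n^2$, while
\[
\sum_nG(n)\le\E\xi,\qquad\sum_n\frac{u_n^p}{n^2}=\int_0^\infty\sum_{n\ge1/G(t)}\frac1{n^2}\dd t\le2\,\E\xi.
\]
Finally,
\[
\sum_n\frac1n\int_{v_n}^nG(t)\dd t=\int_0^\infty G(t)\sum_{t\le n<1/G(t)}\frac1n\dd t.
\]
The integrand on the right is at most $1$. For $t\ge1$ with $G(t)>0$, the inner sum differs from $\ln^+(1/(tG(t)))$ by at most $1$. Hence (ii) is equivalent to $J(F)<\infty$.
\end{proof}

Theorem \ref{real} is a special case of Theorem \ref{banach}. Both halves of the proof start from the following consequences of Fubini's theorem:
\begin{equation}\label{fubini}
\E W=q\int_0^\infty\sum_{n\ge1}\frac{\P(\|S_n\|>t)}{n^{1+\alpha}}\,t^{q-1}\dd t,\qquad
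M=q\int_0^\infty\sum_{n\ge t^p}\frac{\P(\|S_n\|>t)}{n^{1+\alpha}}\,t^{q-1}\dd t.
\end{equation}
The parts with $t<1$ are at most $C$. For $t\ge1$ we apply Lemma \ref{sum}, with $s=1$ for $\E W$ and with $s=t^p$ for $M$. Write $d(t)=\|c(t)\|/t$, and note that $d\le1$.

\begin{proof}[Proof of Theorem \ref{banach} (Sufficiency)]
Assume (ii) or (iv). By \eqref{upper},
\[
\P(\|S_n\|>2t)\le KnH(t)+\one(nd(t)>1)\le n\big(KH(t)+d(t)\big).
\]
Thus $\P(\|S_n\|>t)\le1\wedge nf(t)$, where $f(t)=KH(t/2)+d(t/2)$. From \eqref{fubini}, Lemma \ref{sum}, \eqref{scale}, and Lemma \ref{hardy}, we obtain
\begin{equation}\label{bound}
\E W\le C\big(1+I(F)+I(d)\big),\qquad M\le C\big(1+J(F)+J(d)\big).
\end{equation}
The terms involving $d$ are controlled as follows.
\begin{itemize}
\item If $p<1$, then $x\le\psi(x)$ for $x\le1$, so $d\le H$ and Lemma \ref{hardy} applies.
\item If $p>1$, then $c(t)=-\E(X\one(\|X\|>t))$ and $x\le\psi(x)$ for $x\ge1$, so again $d\le H$.
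\item If $p=1$, then $I(d)=J(d)=\int_0^\infty\|c(t)\|^q\dd t/t$, which is finite by hypothesis and because $\|c(t)\|\le t$.
\end{itemize}
By Lemma \ref{translate}, (iv) therefore implies $\E W<\infty$. This also proves that (ii) implies (i) when $q<p$.

If $q=p<1$, then (ii) gives $M<\infty$, so $\sum_nn^{-1}(1\wedge\|S_n\|^p/n)<\infty$ a.s. Moreover, $\|S_n\|^p/n\le n^{-1}\sum_{i\le n}\|X_i\|^p$, which is a.s.\ bounded by Kolmogorov's SLLN. Hence $W<\infty$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{banach} (Necessity)]
Assume (i), which also follows from (iii). Then $M<\infty$ by Lemma \ref{blocks}. Choose $t_0\ge1$ with $F(t_0)\le1/2$. By \eqref{fubini}, \eqref{lower}, and Lemma \ref{sum},
\[
\int_{t_0}^\infty\phi\big(1\wedge t^pF(3t)\big)\frac{\mathrm dt}{t}<\infty.
\]
The part of this integral over $[t,2t]$ is at least $\phi(1\wedge t^pF(6t))\ln2$, so $t^pF(t)\to0$ as $t\to\infty$. We may therefore drop the minimum, and \eqref{scale} gives $J(F)<\infty$. In particular $\E\|X\|^p<\infty$, since $\phi(x)\ge x$ on $[0,1]$. Under (iii), the first formula in \eqref{fubini} gives in the same way $\int_{t_0}^\infty\phi(F(3t))t^{q-1}\dd t<\infty$, that is, $I(F)<\infty$.

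By Lemma \ref{translate}, only the conditions on $\E X$ and $c(t)$ for $p\ge1$ remain. If $nd(t)>2$, then $\|S_n\|>t$ or $\|S_n-nc(t)\|>t$. So \eqref{upper} gives
\[
\one(nd(t)>2)\le\P(\|S_n\|>t)+\big(1\wedge KnH(t)\big).
\]
Multiply by $n^{-1-\alpha}t^{q-1}$, sum over $n\ge t^p$, and integrate over $t\ge1$. The right side yields at most $C(M+J(H))$, which is finite. On the left, the sum of $n^{-1-\alpha}$ over $n\ge\max\{t^p,3/d(t)\}$ is comparable to $(t^{-p}\wedge d(t))^\alpha$. Consequently,
\[
\int_1^\infty\big(1\wedge t^{p-1}\|c(t)\|\big)^\alpha\,\frac{\mathrm dt}{t}<\infty.
\]
Since $c(t)\to\E X$ and $p\ge1$, this forces $\E X=0$. When $p=1$, we may then drop the minimum and obtain $\int_1^\infty\|c(t)\|^q\dd t/t<\infty$.
\end{proof}

The following example shows that the condition on $c(t)$ cannot be omitted.

\begin{example}\label{ex}
Let $0<q<1=p$. Let $X$ be real-valued and bounded below, with
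\[
\E X=0,\qquad\P(X>t)=\frac1{t(\ln t)^{1+1/q}}\quad\text{for all large }t.
\]
The tail is integrable, so such a law is obtained by putting the remaining mass at a suitable negative point. Condition \eqref{lorentz} holds, since $F(t)^qt^{q-1}=t^{-1}(\ln t)^{-1-q}$ for large $t$. However, for large $t$,
\[
-c(t)=tF(t)+\int_t^\infty F(s)\dd s\sim q(\ln t)^{-1/q},
\]
so $\int_1^\infty|c(t)|^q\dd t/t=\infty$. Thus $X\notin\SLLN(1,q)$ and $\E W=\infty$.

This can also be checked without Theorem \ref{real}. Let $b_n=n(\ln n)^{-1/q}$. Then
\[
n\,\E(1\wedge X^2/b_n^2)\sim2nF(b_n)\sim2/\ln n,\qquad nc(b_n)/b_n\to-q.
\]
Truncation at $b_n$ and Chebyshev's inequality give $S_n/b_n\to-q$ in probability. So the $n$th term of $M$ is eventually at least a positive constant times $1/(n\ln n)$. Hence $M=\infty$, and Lemma \ref{blocks} applies.
\end{example}

\section{Further remarks}\label{sec:remarks}

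The error at $p=1$ enters in the proof of \cite[Theorem 3.1]{Thanh}, where \cite[Lemma 3.3]{LQR16} is carried over to $q<1$. The proof of that lemma uses $\E\|Y-\E Y\|^q\le C\,\E\|Y\|^q$, which fails for $q<1$. Example \ref{ex} also contradicts the case $p=1$ of \cite[Theorem 3.1]{Thanh}, a characterization of stable type. That result is correct for $p>1$, and for $p=1$ it holds with symmetric summands. Our estimates give a quick proof.

\begin{proposition}
Let $1\le p<2$ and $0<q<p$. Then $\B$ has stable type $p$ if and only if $W<\infty$ a.s.\ for every sequence $(X_n)$ of independent mean zero $\B$-valued random variables, symmetric if $p=1$, such that $\sup_n\P(\|X_n\|>t)\le\P(\|X\|>t)$ for all $t\ge0$ and some $X$ satisfying \eqref{lorentz}.
\end{proposition}

\begin{proof}
Suppose $\B$ has stable type $p$. Since $\psi$ is increasing, $\E\psi(\|X_i\|/t)\le H(t)$. So \eqref{upper} holds with $nc(t)$ replaced by $\sum_{i\le n}\E(X_i\one(\|X_i\|\le t))$. Each term of this sum has norm at most $tH(t)$ if $p>1$, and vanishes if $p=1$. Hence $\P(\|S_n\|>2t)\le CnH(t)$, and $\E W\le C(1+I(F))<\infty$ as in \eqref{bound}.

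Suppose $\B$ does not have stable type $p$. By the Maurey--Pisier theorem (\cite{MaureyPisier}, \cite[Chapter 9]{LT}), for each $m$ there are $y_1,\dots,y_m\in\B$ with $\frac12\|a\|_{\ell_p}\le\|\sum_ia_iy_i\|\le\|a\|_{\ell_p}$ for all $a\in\R^m$. Let $N_1=1$, $N_{j+1}=2(8N_j)^2$, and $x_1=0$. Take each block $(x_k)_{N_j<k\le N_{j+1}}$ to be such a system, and put $X_k=\varepsilon_kx_k$ with independent random signs $\varepsilon_k$. Then $\|X_k\|\le1$. For $N_{j+1}/2\le n\le N_{j+1}$,
\[
\|S_n\|\ge\tfrac12(n-N_j)^{1/p}-N_j\ge\tfrac18n^{1/p}.
\]
Each of these disjoint ranges contributes at least $8^{-q}\ln2$ to $W$, so $W=\infty$.
\end{proof}

\end{document}
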